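# On/off channels predict connectivity under the disk model for every key distribution scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The connectivity of a secure sensor network is usually computed for independent on/off channels, in the hope that the answer carries over to the disk model. We prove that it does, for an *arbitrary* key graph on $n$ nodes deployed on the unit torus. Let $p$ denote both the area of a transmission disk and the probability that a channel is on. If $np\le n^{1/4}/\log^3 n$, the network is asymptotically at least as likely to be connected under the disk model as under the on/off model. The two probabilities are asymptotically equal under a mild condition on the degrees, which all regular graphs satisfy. Both statements fail for $p=n^{-\gamma}$ with $0<\gamma<1/3$. For key graphs with large minimum degree and no bottleneck, they extend to all $p\le\log^{-4}n$, with an explicit formula for the probability. On this larger range, the two connectivity thresholds of every graph differ by a factor $O(\log n)$, which is optimal up to $\log\log n$.

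## I. Introduction

Two nodes of a wireless sensor network can communicate securely when they hold a common key and a radio link joins them. Keys are assigned before deployment, for instance by the scheme of Eschenauer and Gligor (EG) [2], or by the $q$-composite and pairwise schemes of Chan, Perrig and Song [3]. The designer must choose the parameters so that the resulting network is connected.

The standard description of the radio links is the disk model, in which randomly placed nodes communicate up to a fixed distance. These links are dependent, so much of the literature replaces them by independent on/off channels [1], [4], [5], [6]. Yağan and Makowski [1] found the connectivity threshold of the pairwise scheme in this way. Their simulations gave nearly the same curves for the disk model on the torus, and they suggested that on/off results could be used to dimension such networks. The same expectation appears for other schemes in [4] and [6].

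So far the disk model has been analyzed one family of key graphs at a time. The complete graph is classical [7], [8], and complete bipartite graphs are studied in [14]. Penrose [9] settled the case of Erdős–Rényi key graphs and asked about an extension to the EG scheme. For that scheme, the threshold was located up to a constant factor in [10] and [11]. Zhao, Yağan and Gligor [12] then obtained a sharp zero-one law under restrictions on the ring and pool sizes; see [13] for the $q$-composite scheme. All these arguments use the particular structure of the key graph.

In this paper we show that the agreement between the two channel models does not depend on the scheme. Our main theorem allows any key graph, with no assumption of randomness, symmetry or expansion. It applies when the mean number of nodes within radio range of a sensor is at most $n^{1/4}/\log^3n$. It holds inside the critical window, and also when the obstruction to connectivity is a sparse cut rather than an isolated node. To our knowledge, no comparison of the two models for arbitrary key graphs was known before.

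The proof cuts the key graph into well-connected pieces. Inside each piece, isolated nodes are the only obstruction to connectivity. The remaining edges are so few that the two channel models can be coupled to agree on them.

Several ideas are borrowed. The separate treatment of small and large components, and the crescent estimate for close pairs, follow Penrose [9]. Merging components in rounds through one or two new vertices is due to Censor-Hillel, Ghaffari and Kuhn [15]. Our removal and reinsertion of nodes is in the spirit of the thinning–sprinkling technique of Christoph, Hunter and Sudakov [16]. The graph decompositions adapt arguments from [17] and [18].

Sections II and III describe the schemes and the model. The results are stated in Section IV and discussed in Section V. Sections VI–XI and two appendices contain the proofs.

Limits are taken as $n\to\infty$, inequalities are claimed for large $n$, and "whp" means with probability tending to one. We write $|\cdot|$ for cardinality, distance or area.

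## II. Implementing key distribution schemes

A scheme enters the analysis only through its *key graph* $H$. Its vertices are the $n$ nodes, and two nodes are adjacent if they can establish a common key.

In the EG scheme each node draws a ring of keys from a pool, and adjacency means that two rings meet. The $q$-composite scheme requires $q$ common keys. In the pairwise scheme each node selects $K$ others uniformly at random, and two nodes are adjacent if either selects the other. We denote this last graph by $\mathbb H(n;K)$. Schemes based on combinatorial designs give deterministic key graphs.

We treat $H=H_n$ as deterministic. Since the theorems hold for arbitrary sequences of graphs, they apply to a random key graph, independent of the channels, by conditioning on it.

## III. The model

Let $X_1,\dots,X_n$ be independent uniform points of the torus $\mathbb R^2/\mathbb Z^2$, and let $\rho=\rho_n$ be the transmission range. Throughout,
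$$p=\pi\rho^2,\qquad N=1/p,\qquad \ell=\log n .$$

In the *disk model*, an edge $uv$ of $H$ is retained if $|X_u-X_v|\le\rho$. In the *on/off model*, edges are retained independently with probability $p$. We denote the resulting graphs by $\mathbb D(H)$ and $\mathbb B(H)$, and their probabilities of being connected by $P_{\mathbb D}(H;p)$ and $P_{\mathbb B}(H;p)$.

Write $\Gamma(v)$ for the neighborhood of $v$, $d_v$ for its degree, and $\delta,\Delta$ for the minimum and maximum degrees. Write $e(A,B)$ for the number of edges between $A$ and $B$. In both models $v$ is isolated with probability $\lambda_v=(1-p)^{d_v}$, so the expected number of isolated nodes is
$$\lambda(H)=\sum_v(1-p)^{d_v}.$$

We call a sequence of graphs *balanced* if
$$\Delta=o\big(\ell\,(\delta+N\ell)\big). \tag{1}$$
This holds whenever $\Delta=o(\delta\log n)$, and also whenever $p\Delta=o(\log^2n)$.

A *bottleneck* of a graph is a partition of its vertices into sets $A,B,Z$ such that
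$$|A|>N,\qquad |B|>N,\qquad |Z|\le\ell^3,\qquad e(A,B)\le N\ell^3 .$$
A graph with $\delta>N$ and no bottleneck is connected.

## IV. The results

### A. Short transmission ranges

**Theorem 4.1.** *Let $H_n$ be any graphs on $n$ vertices, and let $p\le n^{-3/4}\ell^{-3}$. Then*
$$P_{\mathbb D}(H_n;p)\ge P_{\mathbb B}(H_n;p)-o(1).$$
*If the graphs are balanced, then*
$$P_{\mathbb D}(H_n;p)=P_{\mathbb B}(H_n;p)+o(1).$$

On this range, dimensioning by the on/off model is therefore safe for every scheme, and asymptotically exact for every balanced scheme.

### B. Key graphs without bottlenecks

**Theorem 4.2.** *Fix $a\in(0,1]$ and let $p\le\ell^{-4}$. Suppose that $H_n$ has no bottleneck and that $p\,\delta(H_n)\ge a\ell$. Then*
$$P_{\mathbb B}(H_n;p)=e^{-\lambda(H_n)}+o(1),\qquad P_{\mathbb D}(H_n;p)\ge e^{-\lambda(H_n)}-o(1).$$
*If the graphs are balanced, then $P_{\mathbb D}(H_n;p)=e^{-\lambda(H_n)}+o(1)$.*

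### C. Arbitrary key graphs at longer ranges

**Theorem 4.3.** *Let $H_n$ be any graphs on $n$ vertices, and let $p\le\ell^{-4}$.*

*(a) If $P_{\mathbb B}\big(H_n;p/(300\ell)\big)\to1$, then $P_{\mathbb D}(H_n;p)\to1$.*

*(b) If $P_{\mathbb D}(H_n;p)\to1$, then $P_{\mathbb B}(H_n;12\ell p)\to1$.*

## V. Discussion and comments

We use the following result of Karger and Stein [19] here and in the proofs. A connected multigraph with at most $n$ vertices and minimum cut $c$ has at most $n^{2j}$ cuts of size at most $jc$, for each integer $j\ge1$. If its edges are retained independently with probability $r$, a union bound therefore gives
$$rc\ge6\ell\quad\Longrightarrow\quad \mathbb P[\text{disconnected}]\le\sum_{j\ge1}n^{2j+2-6j}=O(n^{-2}). \tag{2}$$

### A. The standard schemes

In the EG and $q$-composite schemes all degrees have the same binomial law. In the pairwise scheme each degree is $K$ plus a binomial variable of mean at most $K$. Chernoff bounds give $\Delta=O(\delta+\ell)$ whp in each case. The equality in Theorem 4.1 thus holds for these schemes *with no condition on their parameters*. Independent link failures inside the disk can be included by deleting the failed links from $H$.

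For the pairwise scheme, Theorem 4.2 confirms the suggestion of [1] on a larger range.

**Corollary 5.1.** *Let $p\le\ell^{-4}$ and $p\big(2K-\frac{K^2}{n-1}\big)\sim c\log n$ with $c>0$. Under the disk model, the pairwise scheme is whp disconnected if $c<1$ and whp connected if $c>1$.*

*Proof.* In $\mathbb H(n;K)$ we have $\delta\ge K\ge cN\ell/3$, and $\Delta\le3K$ whp. If $|A|\le n/2$, the nodes of $A$ make fewer than $|A|K/4$ selections outside $A$ with probability at most $e^{-|A|K/16}$. Since $K/\ell\to\infty$, whp this happens for no such $A$.

The smaller side of a bottleneck would have at most $(N+3K)\ell^3<NK/4$ outgoing edges. So whp there is no bottleneck, and Theorem 4.2 applies. It transfers the on/off zero-one law of [1], whose threshold is $c=1$ when $p\to0$. ∎

### B. Deterministic key graphs

**Corollary 5.2.** *Let $H_n$ be $d$-regular, with second largest adjacency eigenvalue at most $d-\log^6n$. Let $R_n$ be the least range at which the network is connected. Then, for every real $x$,*
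$$\mathbb P\big[\pi R_n^2d-\log n\le x\big]\to\exp(-e^{-x}).$$

*Proof.* Take $p=(\ell+x)/d$. Since $d\ge\ell^6/2$, we have $p\le\ell^{-4}$ and $\lambda(H_n)\to e^{-x}$. The spectral gap gives at least $\ell^6|A|/2$ edges leaving each set $A$ with $|A|\le n/2$. For $|A|>N$ this exceeds $(N+d)\ell^3$, so there is no bottleneck. Apply Theorem 4.2. ∎

### C. When the two models differ

*Equality needs a degree condition.* Let $p=n^{-4/5}$, and let $H$ be complete bipartite with $\lceil0.9N\ell\rceil$ hubs on one side and the remaining nodes, called leaves, on the other. Then $\lambda(H)\to\infty$, so $P_{\mathbb B}\to0$ by Proposition 6.2(b) below.

For the disk model, take a square grid of $O(N)$ points with spacing at most $\rho/200$. Whp every grid point has a leaf within distance $\rho/200$. Whp it also has a hub within $0.98\rho$, because $0.9\cdot0.98^2>4/5$. These hubs connect all the leaves, and every hub is adjacent to a leaf. Hence $P_{\mathbb D}\to1$.

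*The inequality needs a range condition.* Given $r\in(0,1)$, let $M=\lceil6\ell/r\rceil+1$ and $L=\lfloor n/(2M)\rfloor$. Take disjoint $M$-cliques $A_1,B_1,\dots,A_L,B_L$, and add the leftover vertices to $B_L$. Join consecutive cliques $B_i$ completely. For each $i$, join $j$ vertices of $A_i$ to the same $s$ vertices of $B_i$. By (2),
$$P_{\mathbb B}(H;r)\to1\quad\text{if}\quad Le^{-rjs}\to0 .$$

In the disk model, $A_i$ is cut off if its $j$ special vertices lie within $\rho/\ell$ of the first of them, while the $s$ special vertices of $B_i$ are farther than $\rho(1+1/\ell)$ from it. These events are independent over $i$, so
$$P_{\mathbb D}(H;p)\to0\quad\text{if}\quad L\,(p/\ell^2)^{j-1}\big(1-p(1+1/\ell)^2\big)^s\to\infty .$$

Both conditions hold in each of the following cases.

1. Take $r=p=n^{-\gamma}$ with $0<\gamma<1/3$, $j=2$, and $s=\lceil\beta N\ell\rceil$ with $(1-\gamma)/2<\beta<1-2\gamma$. The graph is balanced, yet both conclusions of Theorem 4.1 fail.
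2. Take $p=\ell^{-4}$, $j=\lfloor\ell/(20\log\ell)\rfloor$, $s=\lceil N\ell/4\rceil$ and $r=2\ell/(js)$. Here $p/r$ has order $\ell/\log\ell$, so the factor in Theorem 4.3(a) is optimal up to $O(\log\log n)$.

### D. What remains open

We do not know whether Theorem 4.1 extends to $p=n^{-\gamma}$ with $1/3\le\gamma\le3/4$. Our results do not cover $p>\ell^{-4}$, and in particular do not cover constant $p$. The restriction to the torus is necessary, since boundary effects change the threshold on a square [9], [12].

## VI. A proof of Theorems 4.1 and 4.2

From now on $p\le\ell^{-4}$, and implicit constants may depend on $a$. Call a graph $J$ on at most $n$ vertices *admissible* if $\delta(J)\ge aN\ell$ and no component of $J$ has a bottleneck. Call a spanning subgraph of $J$ *tidy* if, within each component of $J$, its non-isolated vertices form exactly one component.

The theorems follow from three propositions.

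**Proposition 6.1.** *If $J$ is admissible, then $\mathbb D(J)$ is tidy except with probability $O(\lambda(J)/\ell+n^{-2})$. If also $\lambda(J)=O(1)$, then $\mathbb B(J)$ is tidy whp.*

**Proposition 6.2.** *(a) Let $\delta(J)\ge aN\ell$ and $\lambda(J)=O(1)$. Let $I$ be the number of isolated vertices in the retained subgraph of $J$. Let $F$ be a set of edges on $\{1,\dots,n\}$, disjoint from $E(J)$, with $p^2|F|\to0$. If the event $S$ is determined by the retained edges of $F$, then in both models*
$$\mathbb P[I=0,\ S]\ge e^{-\lambda(J)}\,\mathbb P[S]-o(1).$$
*Equality holds up to $o(1)$ in the on/off model, and also in the disk model if $J$ is balanced.*

*(b) If $\lambda(H)\to\infty$, then $\mathbb B(H)$ has an isolated vertex whp. So does $\mathbb D(H)$, provided that $H$ is balanced and that either $\delta(H)\ge aN\ell$ or $p\le n^{-3/4}$.*

**Proposition 6.3.** *Order the vertices of a graph $F$, and let $k_v$ be the number of neighbors preceding $v$. The total variation distance between $\mathbb D(F)$ and $\mathbb B(F)$ is at most $3p^2\sum_vk_v^2$.*

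Proposition 6.1 is proved in Sections VII–IX and Appendix B, Proposition 6.2 in Section X, and Proposition 6.3 in Appendix A.

By passing to subsequences, we may assume that $\lambda(H)$ is bounded or tends to infinity. In the second case both theorems follow from Proposition 6.2(b). So let $\lambda(H)=O(1)$, which forces $np\to\infty$. Theorem 4.2 now follows from Propositions 6.1 and 6.2(a), with $J=H$ and $F=\emptyset$. It remains to prove Theorem 4.1.

### A. Decomposing the key graph

Initially let $Z$ consist of the vertices of degree below $N\ell/5$. Each has $\lambda_v\ge n^{-1/5}/2$, so there are $O(n^{1/5})$ of them. The other vertices form a single *piece*, and we set $F_0=\emptyset$. Apply the following rules until neither is available.

1. If a vertex outside $Z$ meets more than $N/\ell$ edges of $F_0$, move it to $Z$.
2. If the graph induced on a piece has a bottleneck $(A,B,Z')$, replace that piece by $A$ and $B$, move $Z'$ to $Z$, and add the edges between $A$ and $B$ to $F_0$.

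As long as the number $j$ of applications of rule 2 is at most $2np$, we have
$$|F_0|\le jN\ell^3\le2n\ell^3,\qquad |Z|\le O(n^{1/5})+j\ell^3+2j\ell^4=O(n^{1/5}+np\ell^4). \tag{3}$$
In particular $|Z|=o(N/\ell)$. Each of the $j+1$ pieces had more than $N$ vertices when it was created, so it still has more than $N/2$. Thus $j+1<2np$, and by induction (3) holds throughout.

Let $J$ be the disjoint union of the graphs induced on the final pieces, and let $F=E(H)\setminus E(J)$. A vertex outside $Z$ meets at most $|Z|+N/\ell\le2N/\ell$ edges of $F$. Hence $J$ is admissible with $a=1/6$, its components are the pieces, and $\lambda(J)\le2\lambda(H)$. It is balanced if $H$ is. Moreover $p^2|F|\le p^2(n|Z|+|F_0|)\to0$.

### B. Comparing the models on the remaining edges

List $Z$ first, and then the other vertices by nonincreasing $F_0$-degree. For $v\notin Z$, let $k'_v$ count its earlier $F_0$-neighbors outside $Z$. Each of them has $F_0$-degree at least $k'_v$, so $k_v'\le\sqrt{2|F_0|}$. Also $\sum k'_v\le|F_0|$.

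In the graph $F$, a vertex of $Z$ has at most $|Z|$ earlier neighbors, and any other vertex $v$ has at most $|Z|+k'_v$. By (3),
$$p^2\sum_vk_v^2=O\big(p^2n|Z|^2+p^2|F_0|^{3/2}\big)=O\big(p^2n^{7/5}+p^4n^3\ell^8+p^2n^{3/2}\ell^{9/2}\big)=o(1).$$

Let $S$ be the event that the retained edges of $F$ form a connected graph once each piece is contracted to a point. The vertices of $Z$ are kept as separate points. By Proposition 6.3, the probabilities of $S$ in the two models differ by $o(1)$.

### C. Completing the proof

In either model, given that $v$ is isolated in the retained subgraph of $J$, each edge of $F$ at $v$ is retained with probability $p$. The expected number of such isolated vertices that meet a retained edge of $F$ is therefore at most $2\lambda(J)/\ell=o(1)$.

Suppose that there is none and that the retained subgraph of $J$ is tidy. Then the whole network is connected if and only if $I=0$ and $S$ occurs. Propositions 6.1 and 6.2(a) give
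$$P_{\mathbb B}(H;p)=e^{-\lambda(J)}\mathbb P_{\mathbb B}[S]+o(1),\qquad P_{\mathbb D}(H;p)\ge e^{-\lambda(J)}\mathbb P_{\mathbb D}[S]-o(1),$$
and the second relation is an equality up to $o(1)$ in the balanced case. Theorem 4.1 follows. ∎

## VII. Preparatory results

In Sections VII–IX, $J$ is admissible. Note that $N\le n/(a\ell)$.

Put $d^\star=\lceil3N\ell\rceil$. For each $v$, fix a set $\Gamma^+(v)\subseteq\Gamma(v)$ of size $d_v^+=\min(d_v,d^\star)$, and let $t_v=pd_v^+$. Since $p\ell\to0$,
$$a\ell\le t_v\le4\ell,\qquad \sum_ve^{-t_v}\le2\lambda(J)+n^{-2}. \tag{4}$$

### A. Two elementary bounds

Let $B(x)$ be the disk of radius $\rho$ centered at $x$. If $s=|x-y|\le2\rho$, then
$$|B(y)\setminus B(x)|\ge\pi\rho s/2. \tag{5}$$
Indeed, this area is the integral of $\min(s,\text{chord length})$ over the chords parallel to $y-x$. It is thus concave in $s$, and it equals $p$ at $s=2\rho$.

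Next, condition on the positions of $j$ vertices. Let $U_i$ be sets of at least $d$ vertices each, and let $R_i$ be regions determined by those $j$ positions. Then
$$\mathbb P[\text{for all }i,\text{ no vertex of }U_i\text{ lies in }R_i]\le\exp\Big(-(d-j)\Big|\bigcup_iR_i\Big|\Big). \tag{6}$$
To see this, shrink the $R_i$ to disjoint regions with the same union, and multiply the avoidance probabilities of the unconditioned vertices.

### B. Cells and tracks

Fix the constants
$$k=\lceil1100/a\rceil,\qquad b=2k+1,\qquad m=b\,\big(k+\lceil48000/a\rceil\big).$$
Choose a multiple $g$ of $b$ with $3/\rho\le g\le4/\rho$, and divide the torus into $g\times g$ square *cells*. Their area $\kappa$ satisfies $p/51\le\kappa\le p/28$. Points in the same cell, or in cells sharing a side, are within distance $\rho$. A *line* is a full row or column of cells.

In a *configuration of density $\alpha$*, each vertex is present independently with probability $\alpha$, at an independent uniform position. Present vertices are joined according to the disk model. Density $1$ gives $\mathbb D(J)$.

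A *track* is a sequence $w_0,\dots,w_m$ of present vertices, with $w_{i+1}\in\Gamma^+(w_i)$, that occupy consecutive cells of a line, going rightward or upward. A track is a path. A component is *long* if it contains a track. The expected number of tracks is at most
$$2g^2n(4N\ell)^m\kappa^{m+1}\le2n\ell^m. \tag{7}$$

**Lemma 7.1.** *Let $\alpha\ge1/2$. Fix cells $Q_1,\dots,Q_k$ in distinct parallel lines, vertices $v_1,\dots,v_k$ (not necessarily distinct), and a set $U$ of at most $N$ vertices. Except with probability $n^{-10}$, there is an $i$ for which some track runs along the $i$th line, starts in $Q_i$ at a vertex of $\Gamma^+(v_i)$, and avoids $U$.*

*Proof.* Try to build the $k$ tracks greedily, one after another. At each step, test the vertices of the current set $\Gamma^+(\cdot)$ for presence in the next cell, and stop at the first success. Skip $U$ and the vertices already found.

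No cell is used in two steps. A tested vertex has previously received only negative answers, all about other cells. It therefore succeeds with conditional probability at least $\kappa/2$. Given the past, one attempt fails with probability at most
$$(m+1)(1-\kappa/2)^{aN\ell-N-k(m+1)}\le n^{-a/110}.$$
All $k$ attempts fail with probability at most $n^{-10}$. ∎

The event in Lemma 7.1 does not involve the vertices of $U$, so we may condition on them freely.

**Lemma 7.2.** *Let $\omega^-$ have density at least $1/2$. Obtain $\omega^+$ by inserting each absent vertex independently, with a common probability, at a uniform position. Except with probability $O(n^{-8})$, every long component of $\omega^+$ contains a long component of $\omega^-$.*

*Proof.* Condition on a given track of $\omega^+$, and let $U$ be its vertex set. Apply Lemma 7.1 in $\omega^-$ to $k$ of its vertices, their cells, and the lines perpendicular to it. Except with probability $n^{-10}$, one of these vertices is adjacent to a track of $\omega^-$. Now sum over tracks using (7). ∎

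## VIII. A proof of Proposition 6.1 (Part I)

**Lemma 8.1.** *Except with probability $O(\lambda(J)/\ell+n^{-2})$, every component of $\mathbb D(J)$ with at least two vertices is long.*

*Proof.* Call $u\to v$ an *arc* if $v\in\Gamma^+(u)$ and $|X_u-X_v|\le\rho$. Except with probability $n^{-2}$, every vertex with $d_v>d^\star$ has an outgoing arc, and then so does every non-isolated vertex. Assume this.

Suppose that a component $C$ has at least two vertices and is not long. Choose $u\in C$ with $d_u^+$ minimal. Let $u\to v$ be its longest outgoing arc, of length $s$.

*Case 1: all arcs leaving $u$ or $v$ have length at most $\rho/4$.* Then $\Gamma^+(u)$ avoids the annulus $s<|x-X_u|<\rho$. Also $\Gamma^+(v)$ avoids $B(X_v)\setminus B(X_u)$, whose points are farther than $3\rho/4$ from $X_v$. By (5), these disjoint regions have total area at least
$$p-\pi s^2+\pi\rho s/2\ge p+\rho s/2 .$$
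By (6), the expected number of such pairs $(u,v)$ with $d_v^+\ge d_u^+$ is at most
$$\sum_ud_u^+\int_0^\infty2\pi s\,e^{-(d_u^+-2)(p+\rho s/2)}\,ds=O\Big(\sum_u\frac{e^{-t_u}}{t_u}\Big).$$
By (4), this is within the claimed bound.

*Case 2: an arc leaving $u$ or $v$ is longer than $\rho/4$.* Its endpoints differ by at least $\rho/6$ in one coordinate. We take this to be the horizontal one; the other case is symmetric.

Start three walks: one rightward from the right endpoint, one leftward from the left endpoint, and one upward from either endpoint. Each walk follows arcs that advance at least $\rho/100$ in its direction, for as long as such an arc exists.

A walk that makes $100k$ steps visits $k$ distinct lines perpendicular to its direction. Since $C$ is not long, none of the corresponding vertices is adjacent to a track. The expected number of directed paths with $100k$ arcs is at most $n(4\ell)^{100k}$. By Lemma 7.1, this possibility has probability $O(n^{-8})$.

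Otherwise the walks stop within $100k$ steps, at vertices $z_1,z_2,z_3\in C$. Then $\Gamma^+(z_i)$ avoids the cap $R_i$ of $B(X_{z_i})$ lying at least $\rho/100$ ahead of $X_{z_i}$. The right and left caps $R_1,R_2$ are separated by a vertical strip of width $\rho/6$. Their total area is at least $p-0.04\rho^2$.

Consider a horizontal slice of $R_3$ at a height between $\rho/100$ and $\rho/2$ above $X_{z_3}$. Its length is at least $\sqrt3\rho$. If it meets both $R_1$ and $R_2$, it crosses the strip. If not, these caps cover at most length $\rho$ of it. In both cases a length of at least $\rho/6$ is uncovered. Hence
$$|R_1\cup R_2\cup R_3|\ge p-0.04\rho^2+0.49\rho^2/6\ge1.01p .$$

The arcs used contain a tree directed away from $u$ that includes $z_1,z_2,z_3$ and has at most $k_0=300k+3$ vertices. The expected number of such trees rooted at $u$ is $O(\ell^{k_0})$. Since $d^+_{z_i}\ge d_u^+$, (6) bounds the probability of this last possibility by
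$$O(\ell^{k_0})\sum_ue^{-1.01t_u}\le O\big(\ell^{k_0}n^{-a/100}\big)\sum_ue^{-t_u}.$$
The lemma follows from (4). ∎

## IX. A proof of Proposition 6.1 (Part II)

The disk statement of Proposition 6.1 follows from Lemma 8.1 and the next lemma, applied to each component of $J$.

**Lemma 9.1.** *If $J$ is admissible and connected, then $\mathbb D(J)$ has exactly one long component, except with probability $O(n^{-3})$.*

We first show that each long component can be joined to another by relocating one or two nodes, in many ways. We then use this to reduce the number of long components geometrically as the density rises from $1/2$ to $1$.

### A. Regular configurations

Group the cells into $b\times b$ *windows*. These form an $h\times h$ torus, where $h=g/b$ and $h^2=\Theta(N)$. A *segment* is a row or column of $b$ cells in a window.

Let $v$ be any vertex, present or not. An *anchor* of $v$ is a vertex of $\Gamma(v)$ lying on a track that avoids $v$. A segment is *$v$-good* if each of its cells contains an anchor of $v$ for which this track can be chosen parallel to the segment. Otherwise the segment is *$v$-bad*.

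For a vertex $w$ of a track, consider the segment through its cell perpendicular to the track. We say that $w$ is *hidden* on this track if that segment is $v$-bad for more than half of the vertices $v\in\Gamma^+(w)$.

A configuration is *regular* if both of the following hold.

- **(R1)** For every $v$, each window has fewer than $k$ $v$-bad rows and fewer than $k$ $v$-bad columns.
- **(R2)** Every track has fewer than $k$ hidden vertices.

**Lemma 9.2.** *A configuration of density at least $1/2$ is regular except with probability $O(n^{-8})$.*

*Proof.* Fix $k$ segments in distinct parallel lines and vertices $v_1,\dots,v_k$. By Lemma 7.1 with $U=\{v_1,\dots,v_k\}$, the probability that the $i$th segment is $v_i$-bad for every $i$ is at most $b^kn^{-10}$. Summing over vertices, windows and choices of segments gives (R1).

For (R2), condition on a given track and fix $k$ of its vertices $w_i$. Choose $v_i\in\Gamma^+(w_i)$ independently and uniformly. If all $k$ vertices are hidden, their perpendicular segments are $v_i$-bad for every $i$ with probability at least $2^{-k}$. The bound above still applies once the track is added to $U$. So all $k$ vertices are hidden with probability at most $(2b)^kn^{-10}$. Sum over the choices of vertices and, using (7), over tracks. ∎

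### B. Counting bridges

Let $C$ be a long component. A *bridge* for $C$ consists of one vertex or two $J$-adjacent vertices, a cell $Q$, and two tracks avoiding these vertices. One track lies in $C$ and the other outside $C$. We require that placing the chosen vertices anywhere in $Q$ connects the two tracks, using no other vertices. The *window of the bridge* is the one containing $Q$.

Set
$$T=\lceil18\ell\rceil,\qquad\varepsilon=\frac1{2T},\qquad q=\varepsilon\kappa,\qquad\text{so that}\qquad \frac1q\le2000N\ell .$$

**Lemma 9.3.** *In a regular configuration with at least two long components, each long component $C$ has one of the following:*

*(i) at least $8/q$ one-vertex bridges, with distinct pairs (vertex, window);*

*(ii) at least $8/q^2$ two-vertex bridges, with distinct pairs (edge, window), such that each pair (vertex, window) occurs in at most $N$ of them.*

*Proof.* Give an anchor the sign $+$ if it lies in $C$, and $-$ otherwise.

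*Step 1: signs of windows.* Put $s(v,W)=0$ if the window $W$ has a cell $Q$ such that $v$ has anchors of both signs in $Q$ and the four cells beside it. This yields a one-vertex bridge. Let $z_v$ be the number of windows with $s(v,W)=0$. If (i) fails, then
$$\sum_vz_v<8/q\le16000N\ell. \tag{8}$$
We assume (8) from now on.

Consider any other pair $(v,W)$. By (R1), the $v$-good segments of $W$ form a nonempty connected set of cells, each containing an anchor of $v$. All anchors of $v$ in these cells therefore have the same sign, which we call $s(v,W)$.

By (R1) again, two neighboring windows have collinear $v$-good segments that abut. So $s(v,\cdot)$ never takes the values $+$ and $-$ on neighboring windows.

*Step 2: signs of vertices.* Suppose that $z_v<h$. Then some row and some column of windows contain no zero of $s(v,\cdot)$. The function is constant on each such row or column, and each such row meets each such column. They therefore all carry one sign $\sigma_v$. If $z_v\ge h$, put $\sigma_v=+$.

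Call $(v,W)$ *deviant* if $s(v,W)\ne\sigma_v$. In both cases,
$$\text{the deviant windows of $v$ occupy at most $z_v$ rows and at most $z_v$ columns of windows.} \tag{9}$$
By (8), there are $O(hN\ell)$ deviant pairs.

*Step 3: two-vertex bridges.* Suppose that $uv\in E(J)$, $s(u,W)=+$ and $s(v,W)=-$. Since $b=2k+1$, some row of $W$ is good for both $u$ and $v$ and lies in a line containing neither of them. Any cell of this row, together with the horizontal tracks of its two anchors, gives a bridge.

Take a maximal family of such triples $(u,v,W)$ in which each pair (vertex, window) occurs at most $\lfloor N\rfloor$ times. Call a pair *full* if it attains this limit. If (ii) fails, the family has $O(N^2\ell^2)$ triples, and so there are $O(N\ell^2)$ full pairs. We show that this is impossible.

*Step 4: almost all vertices have the same sign.* For each window, count its zero pairs, full pairs, triples and deviant pairs. By Markov's inequality, there is a window $W$ in which each of these four counts is at most five times its average. As $h^2=\Theta(N)$, this window has $O(\ell^2)$ zero or full pairs, $O(N\ell^2)$ triples, and $O(\sqrt N\ell)\le N$ deviant pairs.

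Let $Z$ be the set of vertices that are zero or full at $W$. Divide the others into $A$ and $B$ according to $s(\cdot,W)$. By maximality, every edge between $A$ and $B$ gives a triple of the family at $W$. Hence $|Z|\le\ell^3$ and $e(A,B)\le N\ell^3$.

Since $J$ has no bottleneck, $\min(|A|,|B|)\le N$. Consequently there is a sign $\sigma$ such that $\sigma_v=\sigma$ for all but at most $3N$ vertices.

*Step 5: a track of the other sign.* There are tracks both inside and outside $C$, so some track $w_0,\dots,w_m$ has sign $-\sigma$. Say it is horizontal. The vertices $w_0,w_b,w_{2b},\dots,w_m$ lie in distinct columns of windows. By (R2), at least $48000/a$ of them are not hidden.

Let $w$ be one of these, and let $W$ be its window. At least
$$aN\ell/2-(m+1)-3N\ge aN\ell/3$$
vertices $v\in\Gamma^+(w)$ are off the track, have $\sigma_v=\sigma$, and have a $v$-good segment through the cell of $w$. For each of them, $w$ is an anchor of sign $-\sigma$ in a $v$-good segment. Thus $s(v,W)\in\{0,-\sigma\}$, and $(v,W)$ is deviant.

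By (9), $\sum_vz_v\ge(48000/a)(aN\ell/3)=16000N\ell$. This contradicts (8). ∎

### C. Removing and reinserting nodes

Let $\Phi(\omega)$ be the number of long components of $\omega$, and let $\phi(\alpha)=\mathbb E\Phi-1$ at density $\alpha$. Fix $\alpha^-\in[1/2,1-\varepsilon]$, and put
$$\alpha=\frac{\alpha^-}{1-\varepsilon},\qquad\alpha^+=\alpha^-+\varepsilon .$$
Then $\alpha^-\le\alpha\le\alpha^+\le1$.

Sample $\omega$ at density $\alpha$. Independently, put each vertex in a set $Y$ with probability $\varepsilon$. Remove $Y$ from $\omega$ to obtain $\omega^-$. Then insert every vertex of $Y$ at a fresh uniform position to obtain $\omega^+$. These configurations have densities $\alpha^-$ and $\alpha^+$, and their joint law is as in Lemma 7.2.

Condition on a regular $\omega$ with $\Phi(\omega)\ge2$. Fix a long component $C$ and a family of bridges from Lemma 9.3. A bridge is *placed* if its one or two chosen vertices belong to $Y$ and land in its cell. Let $\xi$ count the placed bridges, so that $\mu=\mathbb E\xi\ge8$.

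Bridges with no chosen vertex in common are placed independently. Two distinct bridges with a common chosen vertex can both be placed only in case (ii), and only if they have the same window. They then involve three chosen vertices. Each bridge has at most $2N$ such partners, so
$$\mathbb E\xi^2\le\mu^2+\mu+2Nq\mu\le\mu^2+2\mu .$$

Let $\xi'\le\xi$ count the placed bridges whose two tracks avoid $Y$. Then $\mathbb E\xi'\ge(1-2(m+1)\varepsilon)\mu$, and the Cauchy–Schwarz inequality gives
$$\mathbb P[\xi'>0]\ge(1-o(1))\frac{\mu^2}{\mu^2+2\mu}\ge\frac12 .$$

If $\xi'>0$, then $C$ contains a long component of $\omega^-$ that is joined in $\omega^+$ to another long component of $\omega^-$. If this happens for $j$ components $C$, these mergers lower the number of long components by at least $j/2$. By Lemma 7.2, new long components appear only with probability $O(n^{-8})$. Using Lemma 9.2 and $\Phi\le n$, we obtain
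$$\phi(\alpha^+)\le\phi(\alpha^-)-\tfrac14\phi(\alpha)+O(n^{-7}).$$

Lemma 7.2, applied to the densities $\alpha$ and $\alpha^+$, also gives $\phi(\alpha^+)\le\phi(\alpha)+O(n^{-7})$. Therefore
$$\phi(\alpha^-+\varepsilon)\le\tfrac45\,\phi(\alpha^-)+O(n^{-7}).$$
Iterating $T$ times from density $1/2$ yields $\phi(1)\le(4/5)^Tn+O(n^{-7})\le O(n^{-3})$.

A regular configuration contains a track, so $\mathbb P[\Phi=0]=O(n^{-8})$ at density $1$. Finally, $\mathbb P[\Phi\ge2]\le\phi(1)+\mathbb P[\Phi=0]$. This proves Lemma 9.1. ∎

## X. A proof of Proposition 6.2

In the on/off model, $j$ distinct vertices are all isolated with probability between $\prod\lambda_v$ and $(1-p)^{-j^2}\prod\lambda_v$. Part (b) then follows from Chebyshev's inequality. In part (a) we have $\max_v\lambda_v\to0$, so the method of factorial moments gives $\mathbb P[I=0]=e^{-\lambda(J)}+o(1)$. Moreover $S$ is independent of $I$. We now turn to the disk model.

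### A. Pairs of isolated nodes

Let $u\ne v$ satisfy $d_u\le d_v$ and have $c_{uv}$ common neighbors. Let $A(s)$ be the area common to two disks whose centers are at distance $s$, and put
$$\theta(s)=\max\Big(1,\ \frac{1-2p+A(s)}{(1-p)^2}\Big).$$
Given $|X_u-X_v|=s$, both vertices are isolated with probability at most $(1-p)^{-2}\lambda_u\lambda_v\theta^{c_{uv}}$. Note that $\theta=1$ for $s\ge2\rho$.

Assume that $d_u\ge aN\ell$. Where $\theta>1$, convexity gives $\theta^{c_{uv}}\le1+(c_{uv}/d_u)\theta^{d_u}$, and (5) gives
$$\lambda_v\theta^{d_u}\le\Big(1-\frac{p-A(s)}{1-p}\Big)^{d_u}\le e^{-d_u\rho s}.$$
Integrating over $s$, we find
$$\mathbb P[u,v\text{ isolated}]\le(1-p)^{-2}\lambda_u\lambda_v+O\Big(\frac{\lambda_uc_{uv}}{p\,d_u^3}\Big).$$

Now $\sum_vc_{uv}\le d_u\Delta$, and (1) implies $\Delta/(pd_u^2)=o(1)$ uniformly in such $u$. Let $I_U$ count the isolated vertices in a set $U$ whose degrees are all at least $aN\ell$. In a balanced graph we conclude that
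$$\mathbb E[I_U(I_U-1)]\le(1+o(1))(\mathbb EI_U)^2+o(\mathbb EI_U). \tag{10}$$

If $p\le n^{-3/4}$, then (10) also holds for the set of vertices of degree below $N\ell/5$. Indeed, these have $\lambda_u\ge n^{-1/5}/2$, so distances $s<2\rho$ contribute at most $5p\lambda_v=o(\lambda_u\lambda_v)$ to each pair.

In part (b), the vertices thus split into at most two sets satisfying (10). Along a subsequence, one of them has $\mathbb EI_U\to\infty$. Chebyshev's inequality proves (b).

### B. Establishing part (a)

We use a size-bias coupling, as in [20]. Write $\lambda=\lambda(J)$. For each $v$, form a configuration $X^v$ by moving every $J$-neighbor of $v$ in $B(X_v)$ to an independent uniform point outside that disk. Then $X^v$ has the law of $X$ conditioned on $v$ being isolated.

Let $I^v$ count the isolated vertices other than $v$ under $X^v$, and let $S^v$ be the event $S$ for $X^v$.

A vertex $u\ne v$ that is isolated under $X$ is not moved. Given its isolation and its position, the other positions are independent with densities at most $2$, so on average at most $2pd_v$ vertices are moved. Each lands within range of $u$ with probability at most $2p$. Hence
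$$\mathbb E(I-I^v)^+\le\lambda_v+4p^2d_v\lambda .$$
Separating the vertices with $pd_v>3\ell$ shows that $\sum_v\lambda_v\,pd_v=O(\ell)$. It follows that
$$\sum_v\lambda_v\,\mathbb E(I-I^v)^+=O(n^{-a}+p\ell)=o(1). \tag{11}$$

An edge $wy\in F$ can change status only if one of its ends, say $w$, is moved. In that case $y\ne v$, because $F$ is disjoint from $E(J)$. The probability that $w$ is moved and that $wy$ is retained, before or after the move, is at most $3p^2$. So $S$ and $S^v$ differ with probability at most $6p^2|F|=o(1)$.

Put $f(x)=\mathbb E[x^I\mathbf 1_S]$ for $0\le x\le1$. By the last two estimates, uniformly in $x$,
$$f'(x)=\sum_v\lambda_v\,\mathbb E\big[x^{I^v}\mathbf 1_{S^v}\big]\le\lambda f(x)+o(1).$$
Integration gives $f(0)\ge e^{-\lambda}f(1)-o(1)$, which is the required inequality.

If $J$ is balanced, then (10) gives
$$\sum_v\lambda_v\,\mathbb E(I^v-I)=\mathbb E[I(I-1)]-\lambda^2\le o(1).$$
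Together with (11), this shows that $\sum_v\lambda_v\mathbb E|I^v-I|=o(1)$. Thus $f'=\lambda f+o(1)$, and equality follows. ∎

## XI. A proof of Theorem 4.3

For (b), let $c$ be the minimum cut of $H$. Since $P_{\mathbb D}(H;p)\le cp$, we have $cp\ge1/2$, and (2) applies. We prove (a) in three steps.

### A. Contracting dense subgraphs

We claim that a graph of minimum degree at least $2d^\star$ contains a subgraph $J$ with $\delta(J)>d^\star$ and no bottleneck. Following Mader [18], choose a minimal vertex set $U$ such that
$$|U|>N\qquad\text{and}\qquad e(U)>d^\star(|U|-2\ell^3),$$
where $e(U)$ counts the edges inside $U$. The whole vertex set qualifies, so $U$ exists.

Since $N\ge\ell^4$, we have $e(U)>d^\star|U|/2$, and hence $|U|>d^\star>N+1$. By minimality, every degree inside $U$ exceeds $d^\star$. If $(A,B,Z)$ were a bottleneck, minimality applied to $A\cup Z$ and $B\cup Z$ would give
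$$e(U)\le d^\star(|U|+|Z|-4\ell^3)+N\ell^3\le d^\star(|U|-2\ell^3),$$
a contradiction. This proves the claim.

Such a $J$ is connected and admissible, with $\lambda(J)\le n^{-2}$. By Proposition 6.1, $\mathbb D(J)$ is connected except with probability $O(n^{-2})$.

Start from the partition of $V(H)$ into singletons, and let $F$ be the graph of edges between different classes. While $F$ has a subgraph of minimum degree at least $2d^\star$, choose $J$ in it as above and merge the classes that meet $J$. This deterministic procedure takes fewer than $n$ steps, so whp every final class is connected in $\mathbb D(H)$.

By repeatedly removing a vertex of least degree from the final graph $F$, we obtain an ordering in which every vertex has fewer than $2d^\star$ earlier $F$-neighbors.

### B. Bounding the probability of an empty cut

Let $G_v$ be the event that no point lies in more than $100\ell$ of the disks around the earlier $F$-neighbors of $v$. If $G_v$ fails, one of these neighbors has at least $99\ell$ of the others within distance $2\rho$. That number is binomial with mean at most $25\ell$. By a Chernoff bound, whp all the events $G_v$ hold.

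Put $\beta=p/(100\ell)$. Fix a cut that splits no class, and reveal the positions in order. The event $G_v$ is determined before $X_v$ is revealed. On this event, if $v$ has $c_v$ earlier neighbors across the cut, their disks cover an area of at least $\beta c_v$.

For a cut with $c$ edges, the probability that none is retained and all $G_v$ hold is therefore at most $e^{-\beta c}$. Hence
$$1-P_{\mathbb D}(H;p)\le o(1)+\sum_{\{A,A^c\}}e^{-\beta e(A,A^c)}, \tag{12}$$
where the sum is over all unordered nontrivial cuts of $H$.

### C. Summing over cuts

Let $\nu$ be the number of components under on/off channels with parameter $r=1-e^{-\beta}$. The sum in (12) is the expected number of empty cuts in that model, which equals $\mathbb E\,2^{\nu-1}-1$.

The random-cluster measure is obtained by weighting this model by $2^\nu$. It gives connectivity a probability of at most $1/\mathbb E\,2^{\nu-1}$. By the comparison inequality [21, Theorem 3.21], it stochastically dominates independent retention with probability $r/(2-r)=\tanh(\beta/2)\ge\beta/3$. Therefore
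$$\mathbb E\,2^{\nu-1}\le\frac1{P_{\mathbb B}(H;p/(300\ell))}\to1 ,$$
and (12) proves (a). ∎

## Appendix A. A proof of Proposition 6.3

We compare the models one vertex at a time, as is done for high-dimensional geometric graphs in [22].

Condition on the positions of the vertices preceding $v$. Let $E_v$ be the set of retained edges from $v$ to these vertices. Let $E'_v$ contain each of the same $k_v$ edges independently with probability $p$. Each edge belongs to $E_v$ with conditional probability exactly $p$. Put
$$\eta=\mathbb E\Big[\tbinom{|E_v|}2\ \Big|\ \text{earlier positions}\Big],\qquad \eta'=\tbinom{k_v}2p^2 .$$
Two edges sharing one vertex are independent in the disk model, so $\mathbb E\eta=\eta'$.

Under the conditional law,
$$\mathbb P[|E_v|\ge2]\le\eta,\qquad\sum_e\big|p-\mathbb P[E_v=\{e\}]\big|=\mathbb E\big[|E_v|\mathbf 1_{|E_v|\ge2}\big]\le2\eta .$$
The same bounds hold for $E'_v$ with $\eta'$. The two laws are thus within total variation distance $3(\eta+\eta')$.

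Couple them optimally at each step. The conditional law of $E'_v$ does not depend on the past, so the sets $E'_v$ together have the law of $\mathbb B(F)$. The coupling fails with probability at most $\sum_v6\binom{k_v}2p^2\le3p^2\sum_vk_v^2$. ∎

## Appendix B. The on/off part of Proposition 6.1

Let $p'=p(1-1/\ell)$, and retain edges with probability $r\in\{p',p\}$. Suppose that a component has $j$ vertices, where $2\le j\le N$, and let $u$ minimize $d_u^+$ in it.

Exploring this component from $u$ makes at least $j(d_u^+-j)$ independent edge tests, of which only $j-1$ succeed. Put $\tau=r(d_u^+-j)$, so that $t_u-5\le\tau\le4\ell$. By the Chernoff bound, the probability of this outcome is at most
$$(e\tau e^{-\tau})^j\le(4e^6\ell e^{-t_u})^j .$$
By (4), the sum over $u$ and $j\ge2$ is $O(\ell^2n^{-a})$. Also by (4), the expected number of isolated vertices at parameter $p'$ is $O(1)$.

So whp, at both parameters, all components with at least two vertices have more than $N$ vertices, and at most $\ell$ vertices are isolated.

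Reveal the graph at parameter $p'$. In each component of $J$, discard the isolated vertices and contract the other retained components. Since there is no bottleneck, every cut of the contracted graph has more than $N\ell^3$ edges.

Passing from $p'$ to $p$ adds each edge independently with probability at least $p/\ell$. By (2), whp this connects all the contracted graphs. Finally, every nontrivial component at parameter $p$ has more than $\ell$ vertices, so it contains a vertex that was not discarded. Hence $\mathbb B(J)$ is tidy whp. ∎
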